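\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}[3]{\langle\!\langle #1\rangle\!\rangle\;#2\;\langle\!\langle #3\rangle\!\rangle}
\newcommand{\rl}[1]{\textsf{#1}}
\newcommand{\pre}[1]{\Diamond_{#1}}
\newcommand{\emp}{\mathbf{emp}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\false}{\mathrm{false}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\cskip}{\mathtt{skip}}
\newcommand{\cfree}{\mathtt{free}}
\newcommand{\calloc}{\mathtt{alloc}()}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{Case} #1.\ }

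\title{Sufficient Incorrectness Logic:\\ Short Proofs for SIL and Separation SIL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under-approximate program logics certify that a bug is real. Sufficient Incorrectness Logic (SIL), due to Ascari, Bruni, Gori and Logozzo, also identifies inputs from which the bug can be reached. We give simpler proofs of its two main results. Soundness and completeness of SIL follow together from one induction, in which the same observation settles every program construct. Relative completeness of Separation SIL for loop-free programs follows from one operation on formulae, the derivative with respect to a memory cell. This proof needs no normal forms and no disjunction rule, and it treats the four heap commands in a single calculation. It also applies to assertions with negation, which the original theorem excludes.
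\end{abstract}

\section{Introduction}

Since Hoare~\cite{Hoare69} and Cook~\cite{Cook78}, a program logic has been expected to come with two guarantees: every provable triple is valid, and every valid triple is provable. The first logics were concerned with the absence of errors. Incorrectness Logic~\cite{OHearn20} and its separation variant~\cite{ISL} turned attention to their presence, and the same two guarantees were soon required of logics for bug finding.

Ascari, Bruni, Gori and Logozzo~\cite{SIL,SILj} introduced Sufficient Incorrectness Logic (SIL) to trace an error back to its inputs. Its triple $\tr{P}{r}{Q}$ says that from each state in $P$ some run of the program $r$ ends in $Q$. Their main theorem is that five rules derive exactly the valid triples. They also develop Separation SIL, for programs with pointers, and prove it relatively complete in the absence of loops. We reprove both results from the definitions. Section numbers and comparisons refer to the preprint~\cite{SIL}.

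\subsection{One Induction for SIL}

The original proof has an induction on derivations for soundness and an induction on commands for completeness, each with a separate case for every rule or construct. We instead ask which preconditions are provable for a given postcondition. The premises of each rule form a triangular system of inclusions, and the greatest solution of such a system is found by replacing the inclusions with equalities. This one fact gives both directions for all constructs. The original proof is already short, so the saving is modest: one induction and the case-by-case verifications disappear.

\subsection{One Calculation for Separation SIL}

The saving is larger for Separation SIL. The proof in~\cite[\S A.6]{SIL} establishes eight logical equivalences and puts the postcondition in a disjunctive prenex form. It then proves a two-part rewriting lemma for the disjuncts, computes a precondition separately for each atomic command, and reassembles the pieces with the disjunction rule.

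We use the fact that every heap command replaces one cell by another and leaves the rest of the heap alone. It is therefore enough to know what the postcondition requires of that rest. A direct recursion on the postcondition computes this requirement, and the result serves as the frame for the axiom of the command.

\subsection{Contributions}

After discussing earlier work in Section~\ref{sec:related} and fixing notation in Section~\ref{sec:background}, we proceed as follows.
\begin{itemize}
\item Section~\ref{sec:sil} obtains soundness and completeness of SIL from a single argument, for arbitrary states and atomic commands (Theorem~\ref{thm:sil}).
\item Section~\ref{sec:ssil} obtains relative completeness of Separation SIL from two short lemmas, with or without negation in assertions (Theorem~\ref{thm:ssil}).
\end{itemize}
Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proofs} contains all proofs; none of them relies on a result of~\cite{SIL,SILj}.

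\section{Related Work}\label{sec:related}

The validity condition of SIL goes back to Hoare's possible correctness~\cite{Hoare78}, and its iteration rule to M\"oller, O'Hearn and Hoare~\cite{MOH21}. Other complete systems for the same triples are due to Raad, Vanegue and O'Hearn~\cite{RVO24} and to Zilberstein~\cite{Zil25}. Baldan et al.~\cite{BBRR26} prove soundness and relative completeness for a general logic over lattices. Closest in spirit to Section~\ref{sec:sil} is Cousot~\cite{Cousot24}, who also obtains both directions at once, by calculating rules from the semantics with Galois connections and fixpoint induction principles. We start from the given rules and need only monotonicity. Inverting a derivation up to the consequence rule, as we do, is a standard device.

O'Hearn, Reynolds and Yang~\cite{ORY01} derive weakest preconditions from small axioms by framing with a separating implication. We follow that plan, but Separation SIL has no such connective, so it has to be eliminated. Elimination rules for a single cell are known. Calcagno, Parkinson and Vafeiadis~\cite{CPV07} give them for septraction. De Boer, Hiep and de Gouw~\cite{DSL} give compositional rules for heap updates and use them to prove completeness of the small axiom for mutation. The two-disjunct clause for separating conjunction in Definition~\ref{def:der} has counterparts in both works, and it occurs inside the rewriting lemma of~\cite{SIL}. It is not ours, and the name ``derivative'' is borrowed from Brzozowski~\cite{Brz64}.

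Our simplification comes from specifying the derivative only on heaps that do not contain the cell. It then commutes with every first-order connective and needs no auxiliary non-allocation formulae, so it applies directly to any assertion. By contrast, the completeness proofs of~\cite{SIL} and of Lee and Nakazawa~\cite{LN25} for Incorrectness Separation Logic both pass through disjunctive normal forms.

\section{Background}\label{sec:background}

\subsection{Regular Commands}

Fix a set $\Sigma$ of states and a set of atomic commands $c$, each denoting a relation $\to_c$ on $\Sigma$. Regular commands are given by
\[
r ::= c \mid r;r \mid r\boxplus r \mid r^* .
\]
The relation $\to_{r_1;r_2}$ is $\to_{r_1}$ followed by $\to_{r_2}$. The relation $\to_{r_1\boxplus r_2}$ is the union of the two, and $\to_{r^*}$ is the union of the powers $(\to_r)^n$ for $n\ge0$. The forward semantics of~\cite{SIL} is the direct image under $\to_r$, since direct images preserve composition and unions.

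\subsection{Backward Semantics and Validity}

The backward semantics is the inverse image
\[
\pre{r}Q=\{\sigma\mid \sigma\to_r\sigma'\text{ for some }\sigma'\in Q\},
\]
which is monotone in $Q$. A triple $\tr{P}{r}{Q}$, with $P,Q\subseteq\Sigma$, is \emph{valid} if $P\subseteq\pre{r}Q$.

A run of $r_1;r_2$ ends in $Q$ when its first part ends in a state from which its second part ends in $Q$. A run of a choice is a run of one branch, and a run of $r^*$ consists of $n$ successive runs of $r$ for some $n$. Thus
\begin{equation}\label{eq:pre}
\pre{r_1;r_2}Q=\pre{r_1}\pre{r_2}Q,\qquad
\pre{r_1\boxplus r_2}Q=\pre{r_1}Q\cup\pre{r_2}Q,\qquad
\pre{r^*}Q=\bigcup_{n\ge0}\pre{r}^{\,n}Q .
\end{equation}

\section{Sufficient Incorrectness Logic}\label{sec:sil}

\subsection{Proof System}

Figure~\ref{fig:sil} lists the rules of~\cite[\S4.2]{SIL}. Derivations are well-founded trees, infinitely branching at \rl{iter}. Each shape of command has exactly one rule of its own, and \rl{cons} does not change the command.

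\begin{figure}[ht]
\begin{gather*}
\frac{}{\tr{\pre{c}Q}{c}{Q}}\ \rl{atom}
\qquad
\frac{P\subseteq P'\quad \tr{P'}{r}{Q'}\quad Q'\subseteq Q}{\tr{P}{r}{Q}}\ \rl{cons}
\\[6pt]
\frac{\tr{P}{r_1}{R}\quad\tr{R}{r_2}{Q}}{\tr{P}{r_1;r_2}{Q}}\ \rl{seq}
\qquad
\frac{\tr{P_1}{r_1}{Q}\quad\tr{P_2}{r_2}{Q}}{\tr{P_1\cup P_2}{r_1\boxplus r_2}{Q}}\ \rl{choice}
\\[6pt]
\frac{\tr{Q_{n+1}}{r}{Q_n}\ \text{ for all }n\ge0}{\tr{\bigcup_{n\ge0}Q_n}{r^*}{Q_0}}\ \rl{iter}
\end{gather*}
\caption{The rules of SIL.}\label{fig:sil}
\end{figure}

\subsection{Correctness and Completeness}

Suppose that provability and validity agree on the subcommands of $r$. Then each premise of the rule for $r$ is just an upper bound on an intermediate assertion. All these bounds can be attained simultaneously, and attaining them yields the precondition $\pre{r}Q$. This gives the main theorem of~\cite{SIL}.

\begin{theorem}[Soundness and completeness of SIL]\label{thm:sil}
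For every regular command $r$ and all $P,Q\subseteq\Sigma$, the triple $\tr{P}{r}{Q}$ is provable if and only if $P\subseteq\pre{r}Q$.
\end{theorem}

No rule can be dropped. Without the rule for a given shape, no triple about a command of that shape is provable. Without \rl{cons}, the valid triple $\tr{\emptyset}{\cskip}{\Sigma}$ is not provable when $\Sigma\neq\emptyset$.

\section{Separation Sufficient Incorrectness Logic}\label{sec:ssil}

We use the version of Separation SIL for which completeness is stated in~\cite[\S6.7]{SIL}. In it, allocation takes a location that is explicitly marked as free.

\subsection{Heap Regular Commands}

Let $\Val=\mathbb Z\uplus\Loc$. A state $(s,h)$ consists of a store $s$, mapping variables to $\Val$, and a heap $h:\Loc\rightharpoonup\Val\uplus\{\bot\}$, where $\bot$ marks a free location. We write $h\bullet k$ for the union of two heaps with disjoint domains. Like the original proof, we assume that fresh variables are always available. Expressions $a$ and guards $b$ depend only on the store, and $s(a)$ is the value of $a$.

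The commands $\cskip$, $x:=a$ and $b?$ leave the heap unchanged. They respectively do nothing, set $x$ to $s(a)$, and block unless $b$ holds. The four \emph{heap commands} have exactly the following transitions, where $m\in\Val$ and $l\in\Loc$:
\begin{equation}\label{eq:sem}
\begin{array}{lrcl}
\cfree(x) & (s,\ [s(x)\mapsto m]\bullet k)&\to&(s,\ [s(x)\mapsto\bot]\bullet k)\\
{[x]:=y} & (s,\ [s(x)\mapsto m]\bullet k)&\to&(s,\ [s(x)\mapsto s(y)]\bullet k)\\
x:=[y] & (s,\ [s(y)\mapsto m]\bullet k)&\to&(s[x\mapsto m],\ [s(y)\mapsto m]\bullet k)\\
x:=\calloc & (s,\ [l\mapsto\bot]\bullet k)&\to&(s[x\mapsto l],\ [l\mapsto m]\bullet k).
\end{array}
\end{equation}
In~\cite{SIL} a faulty access leads to an error state that is never left and satisfies no assertion. Such runs do not affect validity, so we omit them. In $x:=[y]$ the two variables are distinct (see Remark~\ref{rem:load}). We write $\fv(r)$ for the variables of $r$, and $\md(r)$ for those $x$ that are the target of some $x:=\cdots$ in $r$.

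\subsection{Assertion Language}

With $w$ ranging over expressions and the symbol $\bot$, assertions are
\[
p,q,t ::= b\mid\emp\mid a\mapsto w\mid p\land q\mid p\lor q\mid\exists x.\,p\mid p*q\mid\lnot p .
\]
Guards $b$ include $\true$, $\false$ and comparisons, and hold regardless of the heap. The formula $\emp$ describes the empty heap, and $a\mapsto w$ describes the heap $[s(a)\mapsto s(w)]$, where $s(\bot)=\bot$. The formula $p*q$ holds of $(s,h\bullet k)$ whenever $(s,h)\models p$ and $(s,k)\models q$. The other connectives are classical, and $x\mapsto-$ abbreviates $\exists z.\,x\mapsto z$. We identify an assertion with its set of models and use the usual substitution property: $(s,h)\models q[a/x]$ if and only if $(s[x\mapsto s(a)],h)\models q$.

An assertion is \emph{positive} if it has no negation outside guards. Positive assertions form the fragment of~\cite[\S6.7]{SIL}, up to notation. There, $x\mapsto\bot$ is written $x\not\mapsto$, negations in guards are absorbed by the comparisons, and $a\mapsto w$ is expressed as $\exists z.\,z=a\land z\mapsto w$. \emph{Everything below holds both for the positive language and for the full one.}

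\subsection{Proof System}

The rules are those of Figure~\ref{fig:ssil}, together with \rl{cons}, \rl{seq} and \rl{choice}, where $\lor$ replaces $\cup$ and an oracle decides the implications. The system of~\cite{SIL} has further rules, including one for disjunction. We do not need them, so our completeness theorem applies to the larger system as well.

\begin{figure}[ht]
\[
\begin{array}{lll}
\rl{skip} & \tr{\emp}{\cskip}{\emp}\\[2pt]
\rl{assign} & \tr{q[a/x]}{x:=a}{q}\\[2pt]
\rl{assume} & \tr{q\land b}{b?}{q}\\[2pt]
\rl{free} & \tr{x\mapsto-}{\cfree(x)}{x\mapsto\bot}\\[2pt]
\rl{store} & \tr{x\mapsto-}{[x]:=y}{x\mapsto y}\\[2pt]
\rl{load} & \tr{y\mapsto a*q[a/x]}{x:=[y]}{y\mapsto a*q} & x\notin\fv(a)\\[2pt]
\rl{alloc} & \tr{u\mapsto\bot}{x:=\calloc}{x=u\land x\mapsto v} & x\notin\{u,v\}
\end{array}
\]
\[
\frac{\tr{p}{r}{q}\quad z\notin\fv(r)}{\tr{\exists z.\,p}{r}{\exists z.\,q}}\ \rl{exists}
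\qquad
\frac{\tr{p}{r}{q}\quad\fv(t)\cap\md(r)=\emptyset}{\tr{p*t}{r}{q*t}}\ \rl{frame}
\]
\caption{Axioms and structural rules of Separation SIL.}\label{fig:ssil}
\end{figure}

\subsection{Soundness}

In this semantics no run changes the domain of the heap, so the frame rule can be verified directly. The completeness proof does not depend on this result.

\begin{proposition}[Soundness of Separation SIL]\label{prop:sound}
Every provable triple is valid.
\end{proposition}

\subsection{Relative Completeness of Separation SIL}

A \emph{cell} is a formula $B$ of the form $z\mapsto w$ with $z$ a variable. The derivative $\partial_Bq$ expresses what $q$ requires of the rest of the heap, once the cell $B$ is known to be present.

\begin{definition}[Derivative]\label{def:der}
For a cell $B=(z\mapsto w)$, let
\begin{align*}
\partial_B\,b&=b & \partial_B(p\land q)&=\partial_Bp\land\partial_Bq\\
\partial_B\,\emp&=\false & \partial_B(p\lor q)&=\partial_Bp\lor\partial_Bq\\
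\partial_B(a\mapsto w')&=\emp\land a=z\land w'\doteq w & \partial_B(\lnot p)&=\lnot\,\partial_Bp\\
\partial_B(p*q)&=(\partial_Bp*q)\lor(p*\partial_Bq) & \partial_B(\exists x.\,p)&=\exists x.\,\partial_Bp .
\end{align*}
The bound variable $x$ is first renamed so as not to occur in $B$. The formula $w'\doteq w$ is $w'=w$ if both sides are expressions, $\true$ if both are $\bot$, and $\false$ otherwise.
\end{definition}

The derivative of a positive assertion is positive. Its meaning is given by the next lemma.

\begin{lemma}[Removing a cell]\label{lem:der}
If $(s,g)\models B$ and $k$ is disjoint from $g$, then
\[
(s,g\bullet k)\models q\iff(s,k)\models\partial_Bq .
\]
In particular, $B*\partial_Bq$ implies $q$.
\end{lemma}

Call $t$ a \emph{cover} for $r$ and $q$ if $\tr{t}{r}{q}$ is provable and $\pre{r}q\subseteq t$. By \rl{cons}, completeness follows as soon as covers exist. Each line of~\eqref{eq:sem} consumes a cell $A$, produces a cell $B$, and possibly updates $x$, so one formula serves all four heap commands.

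\begin{lemma}[Heap commands]\label{lem:heap}
Let $c$ be a heap command and $q$ an assertion. Take distinct variables $u,v$ that occur in neither, and define the cells $A,B$ and the substitution $\theta$ by
\[
\begin{array}{l|ccc}
c & A & B & \theta\\\hline
\cfree(x) & x\mapsto u & x\mapsto\bot & \text{identity}\\
{[x]:=y} & x\mapsto u & x\mapsto y & \text{identity}\\
x:=[y] & y\mapsto u & y\mapsto u & [u/x]\\
x:=\calloc & u\mapsto\bot & u\mapsto v & [u/x]
\end{array}
\]
Then $\exists u.\,\exists v.\,\bigl(A*(\partial_Bq)\theta\bigr)$ is a cover for $c$ and $q$.
\end{lemma}

Covers compose along sequences and choices, which gives the second result.

\begin{theorem}[Relative completeness without loops]\label{thm:ssil}
If $r$ contains no iteration, then $r$ and $q$ have a cover for every assertion $q$. Consequently, every valid triple $\tr{p}{r}{q}$ is provable.
\end{theorem}

By Proposition~\ref{prop:sound}, a cover denotes exactly $\pre{r}q$. We therefore also recover the fact, noted in~\cite{SIL}, that weakest preconditions of loop-free programs are expressible.

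\subsection{Example of Derivation}

\begin{example}
Let $q=(x\mapsto\bot*\true)$, which says that $x$ is dangling, and consider $\cfree(y)$. Here $B=(y\mapsto\bot)$, and
\[
\partial_Bq=\bigl((\emp\land x=y\land\true)*\true\bigr)\lor(x\mapsto\bot*\true),
\]
which is equivalent to $x=y\lor q$. Lemma~\ref{lem:heap} yields the triple
\[
\tr{y\mapsto-*(x=y\lor q)}{\cfree(y)}{q}.
\]
Either $x$ is an alias of $y$, or it was dangling already. This is the case distinction made by hand in the \texttt{push\_back} example of~\cite[\S6.5]{SIL}.\qed
\end{example}

\begin{remark}[The command {$x:=[x]$}]\label{rem:load}
The distinctness of $x$ and $y$ in \rl{load} is tacit in~\cite{SIL}, whose soundness proof uses that $y$ keeps its value. It cannot be dropped: with $x=y$ the printed axiom makes the system both unsound and incomplete (Appendix~\ref{sec:selfload}). To allow $x:=[x]$, replace \rl{load} by
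\[
\tr{(y=v\land v\mapsto a)*q[a/x]}{x:=[y]}{v\mapsto a*q}\qquad x\notin\fv(a)\cup\{v\},
\]
which is valid by~\eqref{eq:sem}. In the third row of Lemma~\ref{lem:heap}, take $A=(y=v\land v\mapsto u)$ and $B=(v\mapsto u)$. The proof is unchanged, except that $v$ is also set to $s(y)$.
\end{remark}

\section{Conclusion and Future Work}\label{sec:conclusion}

SIL is sound and complete because the greatest solution of the premises of each rule gives the backward semantics of the command. Separation SIL is complete for loop-free programs because its assertions are closed under removing a cell. Since this closure property survives negation, the restriction to positive assertions is unnecessary.

\subsection{Future Work}

Like the theorem it reproves, Theorem~\ref{thm:ssil} says nothing about loops. Extending it calls for a way to express the iterates of a precondition. For assertion languages with inductive predicates, a first question is whether they remain closed under derivatives.

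\appendix
\section{Proofs}\label{sec:proofs}

\subsection{SIL Soundness and Completeness}

\begin{proof}[Proof of Theorem~\ref{thm:sil}]
We use induction on $r$. A derivation for $r$ ends with the rule for the shape of $r$ followed by finitely many uses of \rl{cons}. As inclusion is reflexive and transitive, we may assume that there is exactly one such use. By the induction hypothesis, a premise $\tr{X}{r_i}{Y}$ about a subcommand is provable if and only if $X\subseteq\pre{r_i}Y$.

Hence $\tr{P}{r}{Q}$ is provable if and only if $P\subseteq E$ for some sets $Q_0,Q_1,\dots$ that satisfy $Q_0\subseteq Q$ and the premises in the relevant row:
\[
\begin{array}{l|l|l|l}
r & \text{premises} & E & \text{greatest value of }E\\\hline
c & \text{none} & \pre{c}Q_0 & \pre{c}Q\\
r_1;r_2 & Q_1\subseteq\pre{r_2}Q_0,\ \ Q_2\subseteq\pre{r_1}Q_1 & Q_2 & \pre{r_1}\pre{r_2}Q\\
r_1\boxplus r_2 & Q_1\subseteq\pre{r_1}Q_0,\ \ Q_2\subseteq\pre{r_2}Q_0 & Q_1\cup Q_2 & \pre{r_1}Q\cup\pre{r_2}Q\\
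r_1^* & Q_{n+1}\subseteq\pre{r_1}Q_n\ \ (n\ge0) & \bigcup_nQ_n & \bigcup_n\pre{r_1}^{\,n}Q
\end{array}
\]
Each unknown has a single upper bound, which is $Q$ or a monotone function of an earlier unknown. Setting the unknowns equal to their bounds, in order, therefore gives the greatest solution. Since $E$ is monotone in the unknowns, its greatest value is the one in the last column. By~\eqref{eq:pre}, that value is $\pre{r}Q$.
\end{proof}

\subsection{Completeness of Separation SIL}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
We use induction on $q$, for all $s$, $g$ and $k$. Note that $g$ has exactly one location.

\case{atoms} A guard ignores the heap, and $g\bullet k$ is never empty. The formula $a\mapsto w'$ holds of $g\bullet k$ exactly when $k$ is empty and $g=[s(a)\mapsto s(w')]$, that is, when $k$ is empty, $s(a)=s(z)$ and $s(w')=s(w)$.

\case{$\land$, $\lor$, $\lnot$, $\exists$} These follow at once from the induction hypothesis. For $\exists x$, changing the value of $x$ preserves $(s,g)\models B$, because $x$ does not occur in $B$.

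\case{$*$} The splittings of $g\bullet k$ are the pairs $(g\bullet k_1,\,k_2)$ and $(k_1,\,g\bullet k_2)$ with $k=k_1\bullet k_2$. By the induction hypothesis, these give the two disjuncts.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heap}]
Write $f=\partial_Bq$ and $t=\exists u.\,\exists v.\,(A*f\theta)$.

\emph{The triple is provable.} We first derive $\tr{A*f\theta}{c}{B*f}$.
\begin{itemize}
\item For $\cfree(x)$ and $[x]:=y$, which modify no variable, frame the axiom with $f$ and use that $A$ implies $x\mapsto-$.
\item For $x:=[y]$, it is an instance of \rl{load}.
\item For $x:=\calloc$, frame the axiom with $f[u/x]$, in which $x$ is not free, and use that $(x=u\land x\mapsto v)*f[u/x]$ implies $u\mapsto v*f$.
\end{itemize}
By Lemma~\ref{lem:der} and \rl{cons} we get $\tr{A*f\theta}{c}{q}$. Two uses of \rl{exists} and one of \rl{cons} give $\tr{t}{c}{q}$, since $u$ and $v$ do not occur in $c$ or $q$.

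\emph{The inclusion $\pre{c}q\subseteq t$ holds.} Take a transition $(s,g\bullet k)\to_c(s',g'\bullet k)$ from~\eqref{eq:sem} that ends in $q$, where $g$ and $g'$ are the one-location heaps shown there. As $u$ and $v$ are not free in $c$, $q$ or $t$, we may reset their values in both $s$ and $s'$. Set $u$ to $m$ in the first three rows, and set $u$ to $l$ and $v$ to $m$ in the fourth. Then $(s,g)\models A$ and $(s',g')\models B$. Moreover, $s'=s$ if $\theta$ is the identity, and $s'=s[x\mapsto s(u)]$ otherwise. Lemma~\ref{lem:der} gives $(s',k)\models f$, so $(s,k)\models f\theta$, and hence $(s,g\bullet k)\models t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssil}]
We construct covers by induction on $r$, for all $q$.

\case{$r=c$} For $\cskip$, $x:=a$ and $b?$, the set $\pre{c}q$ is $q$, $q[a/x]$ and $q\land b$ respectively. The triples follow from the axioms, using \rl{frame} and \rl{cons} for $\cskip$. Lemma~\ref{lem:heap} handles the heap commands.

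\case{$r=r_1;r_2$} Take a cover $t_2$ for $r_2$ and $q$, and a cover $t_1$ for $r_1$ and $t_2$. Then $t_1$ is a cover for $r$ and $q$, by \rl{seq} and $\pre{r_1}\pre{r_2}q\subseteq\pre{r_1}t_2\subseteq t_1$.

\case{$r=r_1\boxplus r_2$} The disjunction of covers for the two branches is a cover, by \rl{choice} and~\eqref{eq:pre}.

\smallskip
Finally, if $\tr{p}{r}{q}$ is valid and $t$ is a cover, then $p\subseteq\pre{r}q\subseteq t$, and \rl{cons} derives the triple.
\end{proof}

\subsection{Other Proofs about Separation SIL}\label{sec:selfload}

\begin{proof}[Proof of Proposition~\ref{prop:sound}]
The axioms are valid by the definition of the atomic commands and the substitution property. Rules \rl{cons}, \rl{seq} and \rl{choice} preserve validity by monotonicity and~\eqref{eq:pre}. For the other two rules, note that $(s,h)\to_r(s',h')$ implies:
\begin{enumerate}
\item $h$ and $h'$ have the same domain, and $s$ and $s'$ agree outside $\md(r)$;
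\item $(s,h\bullet k)\to_r(s',h'\bullet k)$ for every $k$ disjoint from $h$;
\item $(s[z\mapsto m],h)\to_r(s'[z\mapsto m],h')$ for every $z\notin\fv(r)$ and $m\in\Val$.
\end{enumerate}
Indeed, these hold for atomic commands and are jointly preserved by composition and union.

\case{\rl{frame}} Let $(s,h)\models p$ and $(s,k)\models t$, with $h$ and $k$ disjoint. The premise gives a run from $(s,h)$ to some $(s',h')\models q$. By (2) it extends to a run ending in $(s',h'\bullet k)$, and by (1) we have $(s',k)\models t$.

\case{\rl{exists}} Let $(s[z\mapsto m],h)\models p$. The premise gives a run from this state to some $(s',h')\models q$. By (3), $(s,h)$ has a run to $(s'[z\mapsto s(z)],h')$, which satisfies $\exists z.\,q$.
\end{proof}

\begin{proof}[Proof of the claim in Remark~\ref{rem:load}]
Suppose that \rl{load} is allowed with $x=y$, and let $x,z,z'$ be distinct variables. The instance $\tr{x\mapsto z*\emp}{x:=[x]}{x\mapsto z*\emp}$ fails from any model of its precondition with $s(x)\ne s(z)$, so the system is unsound.

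Every provable triple $\tr{p}{x:=[x]}{q}$ has two properties. First, $p$ has no model with an empty heap. Second, for $l,l'\in\Loc$, if $(s,[l\mapsto l'])\models p$ then $(s[x\mapsto l'],[l'\mapsto l'])\models q$. Both hold for the axiom and are preserved by \rl{cons}, \rl{exists} and \rl{frame}; in the last case, the first property forces the frame to hold of the empty heap. The additional rules of~\cite{SIL} for disjunction and for the precondition $\false$ also preserve them. The valid triple $\tr{x=z\land x\mapsto z'}{x:=[x]}{z\mapsto z'}$ violates the second property when $l\ne l'$, so it is not provable.
\end{proof}

\end{document}
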